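\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ancient anisotropic flows in a slab]{A Short Classification of Convex Ancient Anisotropic Curve Shortening Flows in a Slab}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short proof of the theorem of Bourni and Richards that, up to translation, exactly three convex ancient solutions to anisotropic curve shortening flow lie in a given slab and in no smaller one: two translators and one compact solution. The compact solution is obtained as a nested intersection. It is unique because the signed area enclosed by the difference of two compact solutions is monotone in time and tends to zero at both ends of the time interval. Noncompact solutions are classified by comparison with their own dilations.

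\section{Introduction}

Fix a smooth function $g:S^1\to(0,\infty)$. Let $M^1$ be $\rr$ or $S^1$, and let $I$ be an interval. A smooth map $X:M^1\times I\to\rr^2$ solves Anisotropic Curve Shortening Flow (ACSF) with factor $g$ if
\[
\frac{\partial X}{\partial t}=-g(\N)\,\kappa\,\N .
\]
As in \cite{BR}, all solutions are embedded and strictly convex: $X(\cdot,t)$ parametrizes the boundary of a closed convex region $K_t$, with outward unit normal $\N$ and curvature $\kappa>0$. We do not distinguish a solution from its reparametrizations, or from its restrictions to shorter time intervals.

For $g\equiv1$ this is Curve Shortening Flow (CSF). Other factors arise in models of phase boundaries \cite{AG} and in the geometry of normed planes \cite{Gage}. Andrews \cite{Andrews} showed that the flow can be started from any closed convex curve, smooth or not.

A solution is \emph{ancient} if $I$ is unbounded below. The convex ancient solutions to CSF were determined by Daskalopoulos, Hamilton and \v{S}e\v{s}um \cite{DHS} in the compact case, and by Bourni, Langford and Tinaglia \cite{BLT} in general. Related classifications are due to Bourni et al.\ \cite{Betal} for flows by powers of the curvature, and to Choi, Choi and Daskalopoulos \cite{CCD} for Gauss curvature flow in a cylinder. Bourni and Richards \cite{BR} adapted the methods of \cite{BLT,Betal} to ACSF. The purpose of this paper is to give a simpler proof of their result.

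\begin{mainthm}
Let $g:S^1\to(0,\infty)$ be smooth, $v\in S^1$ and $w>0$. Up to translations in space and time, exactly three ancient solutions to ACSF with factor $g$ lie in a slab of width $w$ parallel to $v$ and in no smaller slab. One is compact. The other two are translators, moving in the directions $v$ and $-v$.
\end{mainthm}

The uniqueness proof in \cite{BR} has three stages. The tips of a solution are shown to converge smoothly to translators as $t\to-\infty$, by the compactness and Harnack rigidity argument of \cite{BLT}. The widths of these translators are found by inscribing trapezoids. Finally, the solution is compared with the constructed one by a sliding argument, which uses the asymptotic height of the latter.

We use a monotonicity formula instead. If $X$ and $\tilde X$ are compact solutions parametrized by tangent angle, the signed area $E(t)$ enclosed by $X-\tilde X$ satisfies
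\[
E'=\int_{S^1}g\,\frac{(\kappa-\tilde\kappa)^2}{\kappa\tilde\kappa}\,d\theta .
\]
If both solutions vanish at $t=0$, then $E\to0$ as $t\to0$. Two short lemmas show that also $E\to0$ as $t\to-\infty$, so $\kappa=\tilde\kappa$. The noncompact case takes one application of the weak maximum principle, with no Harnack inequality and no assumption that the curvature is bounded. For existence we use the initial curves of \cite{BR}, but observe that their flows are nested. This removes the curvature and derivative estimates and the passage to a subsequence. Apart from the maximum principle and basic convex geometry, the only result we quote is Andrews' theorem on the initial value problem, which \cite{BR} also uses.

Several ingredients have earlier sources. The translators, and the finiteness of the area beneath them, are computed as in \cite{BR}. Comparing a solution with its dilations is the device of B\'enilan and Crandall \cite{BC}, and dilations are used to pass to monotone limits of flows in \cite{CCD}. Bounds like those of Lemma \ref{position} appear in \cite{Betal}, where they are deduced from the convergence of the tips. The same paper controls the width of its constructed solution through the curvature at the sides, as we do for arbitrary solutions in Lemma \ref{decay}. The quantity $E$ is classical in the theory of mixed areas \cite{Schneider}, and its monotonicity is an analogue of the $H^{-1}$ contraction for nonlinear diffusion \cite{Brezis}.

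\section{Preliminaries}

After a rigid motion, and the corresponding rotation of $g$, we may take $v=e_2$ and work in the slab $\Pi=[0,w]\times\rr$. Write $X=(x,y)$. We say that an ancient solution \emph{spans} $\Pi$ if $\inf x=0$ and $\sup x=w$, taken over all points and all times.

We orient curves counterclockwise and parametrize them by the tangent angle $\theta$, so that
\[
\T=(\cos\theta,\sin\theta),\qquad \N=(\sin\theta,-\cos\theta).
\]
From now on, time derivatives are taken with $\theta$ fixed. On a compact solution $\theta$ ranges over $S^1$. On a noncompact solution in $\Pi$, the region $K_t$ is unbounded and contains no line, so it contains vertical rays in exactly one direction. According as they point up or down, $\theta$ ranges over
\[
J_+=\left(-\tfrac\pi2,\tfrac\pi2\right)\qquad\text{or}\qquad J_-=\left(\tfrac\pi2,\tfrac{3\pi}2\right),
\]
and by continuity the same alternative holds at all times. We set
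\[
c_\pm=\frac1w\int_{J_\pm}g\,d\theta,\qquad c=c_++c_- .
\]
Let $F=g\kappa$ be the speed and $\eta=\langle X,\N\rangle$ the support function. The area of a set $K$ is denoted by $|K|$.

\begin{proposition}
Every solution satisfies
\begin{gather}
X_\theta=\frac gF\,\T,\qquad X_t=-F\N-F_\theta\T,\label{eq:X}\\
\eta_{\theta\theta}+\eta=\frac gF,\qquad \eta_t=-F,\qquad F_t=\frac{F^2}{g}(F_{\theta\theta}+F).\label{eq:F}
\end{gather}
In particular, $K_t$ decreases with $t$. If the solution is compact, then
\begin{equation}\label{eq:A}
\frac{d}{dt}|K_t|=-\int_{S^1}g\,d\theta=-cw .
\end{equation}
\end{proposition}

\begin{proof}
We have $\N_\theta=\T$, $\T_\theta=-\N$ and $X_\theta=\kappa^{-1}\T$. Hence $X=\eta\N+\eta_\theta\T$ and $\eta_{\theta\theta}+\eta=g/F$. The normal velocity does not depend on the parametrization, so $\eta_t=-F$. The remaining formulas follow by differentiating in time the expressions for $X$ and $g/F$, and the identity $|K_t|=\frac12\int\eta(\eta_{\theta\theta}+\eta)\,d\theta$.
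\end{proof}

Given an ancient solution and times $\alpha<t_1<t_2$ in $I$, define
\begin{equation}\label{eq:dilate}
X^\lambda(\theta,t)=\lambda X\big(\theta,\alpha+\lambda^{-2}(t-\alpha)\big),\qquad
\lambda=\sqrt{\frac{t_2-\alpha}{t_1-\alpha}}>1 .
\end{equation}
This is a solution on $[\alpha,t_2]$, which starts at $\lambda X(\cdot,\alpha)$ and ends at $\lambda X(\cdot,t_1)$. Note that $\lambda\to1$ as $\alpha\to-\infty$. The familiar Harnack inequality follows at once.

\begin{proposition}\label{harnack}
A compact ancient solution has $F_t\ge0$, or equivalently $F_{\theta\theta}+F\ge0$.
\end{proposition}

\begin{proof}
The speeds of $X^\lambda$ and $X$ are smooth positive solutions of the last equation in \eqref{eq:F} on $S^1\times[\alpha,t_2]$, and the first is smaller at time $\alpha$. By the comparison principle, $\lambda^{-1}F(\cdot,t_1)\le F(\cdot,t_2)$. Let $\alpha\to-\infty$.
\end{proof}

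A \emph{convex body} is a compact convex set with nonempty interior.

\begin{theorem}[Andrews \cite{Andrews}]\label{andrews}
For each convex body $K\subset\rr^2$ there is a unique maximal compact solution to ACSF, smooth and strictly convex for $0<t<T$, whose regions converge to $K$ in the Hausdorff distance as $t\downarrow0$. It shrinks to a point as $t\uparrow T$.
\end{theorem}

We denote these regions by $\Phi_t(K)$, with $\Phi_0(K)=K$. By \eqref{eq:A}, $|\Phi_t(K)|=|K|-cwt$ and $T=|K|/(cw)$. By uniqueness, $\Phi_{s+t}=\Phi_s\circ\Phi_t$ and $\Phi_t(\lambda K)=\lambda\Phi_{t/\lambda^2}(K)$.

\begin{lemma}\label{compare}
Let $K$ be a convex body and let $0\le t<|K|/(cw)$.
\begin{enumerate}
\item[(i)] Suppose that $L_t=\Phi_t(L_0)$ for a convex body $L_0$, or that the $L_t$ are the regions of a translating solution. If $K\subset L_0$, then $\Phi_t(K)\subset L_t$.
\item[(ii)] If convex bodies $K^j$ decrease to $K$, then $\Phi_t(K^j)$ decreases to $\Phi_t(K)$.
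\end{enumerate}
\end{lemma}

\begin{proof}
Place the origin in the interior of $K$. For (i), if $\lambda<1$ then $\lambda K$ lies in the interior of $L_0$, so the avoidance principle gives $\lambda\Phi_{t/\lambda^2}(K)\subset L_t$. Let $\lambda\uparrow1$. For (ii), if $\lambda>1$ then $K\subset K^j\subset\lambda K$ for large $j$. By (i), $\Phi_t(K)\subset\bigcap_j\Phi_t(K^j)\subset\lambda\Phi_{t/\lambda^2}(K)$. Let $\lambda\downarrow1$.
\end{proof}

\section{Translators}

The translators are found by direct integration.

\begin{proposition}\label{translators}
Up to vertical translation, exactly two translating solutions span $\Pi$. Their velocities are $\pm c_\pm e_2$, and they bound the regions
\[
G^\pm_t=\{(x,y):0<x<w,\ \pm y\ge f_\pm(x)+c_\pm t\},
\]
where the functions $f_\pm$ are convex and integrable on $(0,w)$ and tend to $+\infty$ at both endpoints.
\end{proposition}

\begin{proof}
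A curve moving with constant velocity $V$ solves ACSF if and only if $F=-\langle V,\N\rangle$. Since $F>0$, such a curve is not compact. If it lies in $\Pi$, then $-\langle V,\N\rangle>0$ on the whole of $J_+$ or of $J_-$, which forces $V=\pm ae_2$ with $a>0$. By \eqref{eq:X}, the equation becomes
\[
X_\theta=\pm\frac{g}{a}\,(1,\tan\theta)\qquad\text{on }J_\pm .
\]
This has one solution up to translation, a strictly convex graph over an interval of length $c_\pm w/a$. The length is $w$ exactly when $a=c_\pm$. The vertical distance from $X(\theta)$ to the tip lies between two positive multiples of $-\log|\cos\theta|$. It therefore tends to infinity at both ends of $J_\pm$ and is integrable in $\theta$. As $x_\theta$ is bounded, it is also integrable in $x$.
\end{proof}

The $x$-coordinates of the two translators join to form a continuous function $\xi$ on $S^1$, with
\begin{equation}\label{eq:xi}
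\xi(-\tfrac\pi2)=0,\qquad\xi(\tfrac\pi2)=w,\qquad \xi_\theta=\pm\frac g{c_\pm}\quad\text{on }J_\pm .
\end{equation}

\section{Compact Solutions}

We now flow the region between the two translators, starting at earlier and earlier times.

\begin{theorem}\label{existence}
There is a compact ancient solution that spans $\Pi$.
\end{theorem}

\begin{proof}
Translate $G^+_t$ vertically so that $f=f_++f_-$ has integral zero. For $s<0$, the compact convex set $L_s=G_s^+\cap G_s^-$ has area
\[
|L_s|=\int_0^w\max(-cs-f,0)\,dx=-cws+\delta(s),
\]
where $\delta(s)=\int_0^w\max(f+cs,0)\,dx\geq 0$. Since $f$ is integrable, $\delta(s)\to0$ as $s\to-\infty$. The bodies
\[
K^s_t=\Phi_{t-s}(L_s)
\]
are thus defined for $s\le t<0$, and $|K_t^s|=-cwt+\delta(s)$.

By Lemma \ref{compare}(i), applied to each translator, $K^s_t\subset L_t$. For $r<s$ this gives $K^r_s\subset L_s$, and hence $K^r_t\subset K^s_t$. So as $s\to-\infty$ the bodies $K^s_t$ decrease to
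\[
K_t=\bigcap_{s\le t}K^s_t .
\]
This set has area $-cwt>0$, so it is a convex body. By Lemma \ref{compare}(ii), $K_t=\Phi_{t-r}(K_r)$ whenever $r<t<0$. The curves $\partial K_t$ therefore form a smooth, strictly convex ancient solution.

Since $K_t\subset L_t$, it lies in $\Pi$ and has height at most $C-ct$, where $C=-\min f_+-\min f_-$. Its width is then at least $-cwt/(C-ct)$, which tends to $w$ as $t\to-\infty$.
\end{proof}

\section{Uniqueness}

We begin with an arbitrary compact ancient solution that spans $\Pi$. By Theorem \ref{andrews} we may extend it, and translate time, so that it shrinks to a point at $t=0$. Then $|K_t|=-cwt$. Let
\[
h(t)=\eta(\tfrac\pi2,t)+\eta(-\tfrac\pi2,t),\qquad \ell(t)=\eta(0,t)+\eta(\pi,t)
\]
be its width and height, and put $\eps(t)=w-h(t)$. The regions are nested and span $\Pi$, so $\eps(t)\to0$ as $t\to-\infty$. By \eqref{eq:F},
\begin{equation}\label{eq:eps}
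\eps(t)=\int_{-\infty}^t\big(F(\tfrac\pi2,s)+F(-\tfrac\pi2,s)\big)\,ds .
\end{equation}

The inequality $F_{\theta\theta}+F\ge0$ says that the speed is itself the support function of a compact convex set $B_t$ (see \cite{Schneider}):
\[
F(\theta,t)=\max_{p\in B_t}\langle p,\N(\theta)\rangle .
\]
Since $F>0$ and $F_t\ge0$, the sets $B_t$ contain the origin and increase with $t$.

\begin{lemma}\label{position}
We have $F\ge c_\pm|\cos\theta|$ on $J_\pm$, and $|x(\theta,t)-\xi(\theta)|\le\eps(t)$ on $S^1$.
\end{lemma}

\begin{proof}
As $t\to-\infty$, $F$ decreases to the support function of $\bigcap_tB_t$. By \eqref{eq:eps} this function vanishes at $\theta=\pm\frac\pi2$, so $\bigcap_tB_t$ is a vertical segment $\{0\}\times[-a_+,a_-]$ with $a_\pm\ge0$. That is, $F$ decreases to $a_\pm|\cos\theta|$ on $J_\pm$. By \eqref{eq:X} and monotone convergence,
\[
w=\lim_{t\to-\infty}h(t)=\lim_{t\to-\infty}\int_{J_\pm}\frac{g|\cos\theta|}{F}\,d\theta=\frac{c_\pm w}{a_\pm},
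\]
where the right side is infinite if $a_\pm=0$. Hence $a_\pm=c_\pm$, which proves the first claim.

By \eqref{eq:X} and \eqref{eq:xi}, it follows that $|x_\theta|\le|\xi_\theta|$ on $J_\pm$. So $x-\xi$ is monotone on each of these two intervals. Its values at their endpoints are $\min_\theta x$ and $\max_\theta x-w$, whose absolute values add up to $\eps(t)$.
\end{proof}

\begin{lemma}\label{decay}
There is a constant $C$ such that $\ell(t)\le C|t|$ and $\eps(t)\le C|t|^{-2}$ for all $t\le-1$.
\end{lemma}

\begin{proof}
Let $t\le-1$. Below, $C$ denotes constants that may depend on the solution but not on $\theta$ or $t$. By Proposition \ref{harnack} we have $F\le C$. Thus $|\ell'|\le C$, which gives the first estimate.

Put $\beta=F(\frac\pi2,t)$. The set $B_t\subset B_{-1}$ contains a point $(\beta,q)$ with $|q|\le C$, so $F\ge\beta\sin\theta-C|\cos\theta|$. By Lemma \ref{position} we have $|\cos\theta|\le CF$, and therefore also $\beta\sin\theta\le CF$. Together these give
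\[
(\beta\sin\theta)^{1/3}|\cos\theta|^{2/3}\le CF\qquad\text{for }0<\theta<\pi .
\]
Since $cw|t|=|K_t|\le w\ell(t)$, we obtain from \eqref{eq:X} that
\[
c|t|\le\ell(t)=\int_0^\pi\frac{g\sin\theta}{F}\,d\theta\le C\beta^{-1/3}\int_0^\pi|\tan\theta|^{2/3}\,d\theta .
\]
The last integral is finite, so $F(\frac\pi2,t)\le C|t|^{-3}$. The same argument on $(-\pi,0)$ gives $F(-\frac\pi2,t)\le C|t|^{-3}$. Now apply \eqref{eq:eps}.
\end{proof}

Next comes the monotonicity formula. Quantities with a tilde refer to a second solution $\tilde X$.

\begin{lemma}\label{monotone}
For any two compact solutions, the function
\[
E(t)=\int_{S^1}(x-\tilde x)(y-\tilde y)_\theta\,d\theta
\]
satisfies
\[
|E|\le2(\ell+\tilde\ell)\max_\theta|x-\tilde x|\qquad\text{and}\qquad E'=\int_{S^1}g\,\frac{(F-\tilde F)^2}{F\tilde F}\,d\theta .
\]
\end{lemma}

\begin{proof}
The bound holds because $\int_{S^1}|y_\theta|\,d\theta=2\ell$ on a closed convex curve. Let $u=\eta-\tilde\eta$ and $Z=X-\tilde X$. Then $Z=u\N+u_\theta\T$ and $Z_\theta=(u_{\theta\theta}+u)\T$. Integrating by parts, and using $\det(\N,\T)=1$,
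\[
E=\frac12\int_{S^1}\det(Z,Z_\theta)\,d\theta=\frac12\int_{S^1}u(u_{\theta\theta}+u)\,d\theta .
\]
Hence, by \eqref{eq:F},
\[
E'=\int_{S^1}u_t(u_{\theta\theta}+u)\,d\theta=\int_{S^1}(\tilde F-F)\Big(\frac gF-\frac g{\tilde F}\Big)\,d\theta .\qedhere
\]
\end{proof}

The noncompact case does not use the preceding three lemmas.

\begin{lemma}\label{noncompact}
Every noncompact ancient solution that spans $\Pi$ is a translator.
\end{lemma}

\begin{proof}
After reflecting the solution and $g$ if necessary, $\theta$ ranges over $J_+$. Then $K_t$ contains the upward ray from each of its points, and \eqref{eq:X} gives
\begin{equation}\label{eq:x}
x_\theta=\frac{g\cos\theta}{F}>0,\qquad
x_t=-F\sin\theta-F_\theta\cos\theta=-\cos^2\theta\,\Big(\frac{g}{x_\theta}\Big)_\theta .
\end{equation}

We first find the boundary values of $x$. Fix $t_1<t_2$. A point $p$ is interior to $K_t$ exactly when it is interior to the convex hull of finitely many points $X(\theta_i,t)$. It is outside $K_t$ exactly when $\langle p,\N(\theta)\rangle>\eta(\theta,t)$ for some $\theta\in J_+$. Both conditions are open in $t$, so $K_{t_1}\setminus K_{t_2}$ is covered by $X(J_+\times[t_1,t_2])$. By \eqref{eq:X}, the Jacobian of $(\theta,t)\mapsto X$ has absolute value $g$. Thus $K_{t_1}\setminus K_{t_2}$ has finite area and contains no vertical half-strip. It follows that the open interval $x(J_+,t)$ is independent of $t$, and so it equals $(0,w)$. By Dini's theorem, $x$ extends continuously to $\overline{J_+}\times I$, with
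\[
x(-\tfrac\pi2,t)=0,\qquad x(\tfrac\pi2,t)=w .
\]

Now take $\alpha<t_1$, and let $x^\lambda$ be the first coordinate of the dilated solution \eqref{eq:dilate}. By \eqref{eq:x}, the difference $z=x^\lambda-x$ satisfies
\[
z_t=\cos^2\theta\,\Big(\frac{g\,z_\theta}{x_\theta\,x^\lambda_\theta}\Big)_\theta\qquad\text{on }J_+\times[\alpha,t_2].
\]
Where $t=\alpha$ or $\theta=\pm\frac\pi2$ we have $z=(\lambda-1)x$, and so $0\le z\le(\lambda-1)w$. By the weak maximum principle these bounds hold everywhere. No control of the coefficients near $\theta=\pm\frac\pi2$ is needed: as the equation has no zeroth order term, for $\mu>0$ a maximum of $z-\mu t$ or a minimum of $z+\mu t$ can only occur on the parabolic boundary. At $t=t_2$ we get
\[
0\le\lambda x(\theta,t_1)-x(\theta,t_2)\le(\lambda-1)w .
\]
Letting $\alpha\to-\infty$ shows that $x$ is independent of $t$. By \eqref{eq:x}, $F/\cos\theta=g/x_\theta$ is then a constant $a$, and \eqref{eq:X} gives $X_t=ae_2$.
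\end{proof}

\begin{theorem}\label{main}
Let $g:S^1\to(0,\infty)$ be smooth, $v\in S^1$ and $w>0$. Up to translations in space and time, exactly three ancient solutions to ACSF with factor $g$ lie in a slab of width $w$ parallel to $v$ and in no smaller slab. One is compact. The other two are translators, moving in the directions $v$ and $-v$.
\end{theorem}

\begin{proof}
As in Section 2, we take $v=e_2$ and the slab to be $\Pi$. Proposition \ref{translators} and Theorem \ref{existence} provide three solutions that span $\Pi$. Each sweeps out an unbounded subset of $\Pi$, so any slab containing it is vertical and therefore contains $\Pi$.

Conversely, an ancient solution that lies in $\Pi$ and in no smaller slab spans $\Pi$. If it is noncompact, it is one of the two translators, by Lemma \ref{noncompact} and Proposition \ref{translators}.

It remains to compare two compact ancient solutions $X$ and $\tilde X$ that span $\Pi$ and shrink to points at $t=0$. By Lemmas \ref{position} and \ref{monotone}, $E$ is nondecreasing on $(-\infty,0)$ and
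\[
|E|\le2(\ell+\tilde\ell)(\eps+\tilde\eps).
\]
The right side tends to zero as $t\to-\infty$, by Lemma \ref{decay}. It also tends to zero as $t\to0$, since $\ell,\tilde\ell\to0$ and $\eps,\tilde\eps\le w$. Hence $E\equiv0$, and Lemma \ref{monotone} gives $F\equiv\tilde F$. By \eqref{eq:X}, $X-\tilde X$ is a constant vector.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews}
B. Andrews, \emph{Evolving convex curves}, Calc. Var. Partial Differential Equations \textbf{7} (1998), 315--371.

\bibitem{AG}
S. Angenent and M. E. Gurtin, \emph{Multiphase thermomechanics with interfacial structure 2. Evolution of an isothermal interface}, Arch. Rational Mech. Anal. \textbf{108} (1989), 323--391.

\bibitem{BC}
P. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

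\bibitem{Betal}
T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei and V.-M. Wheeler, \emph{Ancient solutions for flow by powers of the curvature in $\rr^2$}, Calc. Var. Partial Differential Equations \textbf{61} (2022); arXiv:2005.07642.

\bibitem{BLT}
T. Bourni, M. Langford and G. Tinaglia, \emph{Convex ancient solutions to curve shortening flow}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:1903.02022.

\bibitem{BR}
T. Bourni and B. Richards, \emph{Convex ancient solutions to anisotropic curve shortening flow}, Rev. Mat. Iberoam. \textbf{40} (2024), 2311--2324; arXiv:2309.00712.

\bibitem{Brezis}
H. Brezis, \emph{Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations}, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 101--156.

\bibitem{CCD}
B. Choi, K. Choi and P. Daskalopoulos, \emph{Uniqueness of ancient solutions to Gauss curvature flow asymptotic to a cylinder}, arXiv:2004.11754.

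\bibitem{DHS}
P. Daskalopoulos, R. Hamilton and N. \v{S}e\v{s}um, \emph{Classification of compact ancient solutions to the curve shortening flow}, J. Differential Geom. \textbf{84} (2010), 455--464.

\bibitem{Gage}
M. E. Gage, \emph{Evolving plane curves by curvature in relative geometries}, Duke Math. J. \textbf{72} (1993), 441--466.

\bibitem{Schneider}
R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

\end{thebibliography}

\end{document}
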